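\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\begin{document}

\title{A short proof of the Fang--Chen theorem\\ on a problem of Sierpi\'nski}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}: 11A41, 11A67.}
\footnotetext{\emph{Key words and phrases}: Sierpi\'nski's problem; pairwise coprime summands; prime powers.}
\renewcommand{\thefootnote}{\arabic{footnote}}

\begin{abstract}
For $s\ge 2$, let $\mu_s$ be the largest integer that is not a sum of $s$
pairwise coprime integers greater than $1$. Answering a question of
Sierpi\'nski, Fang and Chen found a formula for $\mu_s$ with the help of two
machine computations. We give a short proof of their formula that needs no
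computer. Ten identities, independent of $s$, replace the larger computation,
and the smaller one is reduced to a table that can be checked by hand.
\end{abstract}

\section{Introduction}

For $s\ge 2$, call an integer \emph{$s$-representable} if it is a sum of $s$
pairwise coprime integers greater than $1$. The problem of finding the largest
integer $\mu_s$ that is not $s$-representable was raised by Sierpi\'nski
\cite{Sier} in 1964. Write $p_i$ for the $i$-th prime, and put
$$S_s=p_2+p_3+\cdots+p_{s+1},\qquad c_s=\mu_s-S_s .$$
In 1965, Erd\H os \cite{Erdos} showed that $c_s$ is bounded, using primes and
their squares as summands. In 2012, Fang and Chen \cite{FC} published its exact
value.

Their formula involves two sets of nonnegative integers. The set $U$ consists of
the numbers not exceeding $1100$ that can be written as
$$\sum_{i=2}^{11}(p_i^{k_i}-p_i),\qquad k_i\ge 1 .$$
The set $V_s$ consists of the numbers not exceeding $1100$ that can be written as
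$$(p_{i_1}-p_{j_1})+\cdots+(p_{i_l}-p_{j_l}),\qquad
2\le j_1<\cdots<j_l\le s+1<i_1<\cdots<i_l,$$
where $l=0$ is allowed. As usual, $X+Y=\{x+y : x\in X,\ y\in Y\}$. Our purpose
is to give a simpler proof of the following theorem.

\begin{thm}[Fang and Chen]\label{main}
For every $s\ge 2$,
$$c_s=\max\{e\in 2\mathbb Z : e\le \min\{1100,p_{s+2}\},\ e\notin U+V_s\}.$$
\end{thm}

\begin{cor}[Fang and Chen]\label{cor}
We have $c_s=1100$ whenever $p_{s+2}-p_{s+1}>1100$, and hence for a set of $s$
of asymptotic density $1$.
\end{cor}

The proof in \cite{FC}, which is the only earlier one we know, rests on two
Mathematica computations. The first writes every even number in $[1102,3858]$ as
a sum of terms $p^k-p$ with distinct odd primes $p$. The second shows, for each
of the $181$ values $2\le s\le 182$, that $S_s+e$ is $s$-representable for every
even $e$ in $[p_{s+2},1100]$. Our proof differs in three respects.

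(1) The second computation is removed. We replace one of $p_2,\dots,p_{s+1}$ by
the largest prime $q\le e+7$. What remains to be adjusted depends only on
$e-q$, which takes just ten values.

(2) The first computation is cut from $1379$ numbers to $407$. Working modulo
$6$, we can print witnesses for all of them in less than a page.

(3) The induction on $s$ proves only the explicit bound in Theorem \ref{bound}
below. A prime is split off only when it exceeds all that is left, so
coprimality is automatic. The sets $U$ and $V_s$ enter through one short
equivalence, Lemma \ref{criterion}.

\begin{thm}\label{bound}
If $s\ge 2$ and $e$ is an even integer with $e\ge\min\{1102,\,p_{s+2}-7\}$,
then $S_s+e$ is $s$-representable.
\end{thm}

Several ideas are kept from \cite{FC}: the statement of Lemma \ref{powers}, the
reduction to prime powers and the size comparison in Lemma \ref{criterion}, the
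induction by splitting off a large prime, and the use of the summand $2$ to
change parity. The interval doubling in Lemma \ref{powers} is Richert's method
\cite{Richert}. No result of \cite{FC} is assumed.

\section{Preliminary Lemmas}

The letters $p$ and $q$ always denote odd primes. We quote two standard facts.
The first is Nagura's theorem; a similar statement, with $\sqrt{3/2}$ in place
of $6/5$, is quoted in \cite{FC}.

\begin{lem}[\cite{Nagura}]\label{nagura}
If $x\ge 25$, the interval $(x,6x/5]$ contains a prime.
\end{lem}

The second can be read from any table of primes: the first gap longer than $8$
runs from $113$ to $127$, and the first gap longer than $20$ from $1129$ to
$1151$ (see also \cite{OEIS}).

\begin{lem}\label{gaps}
Let $n\ge 3$ be odd and let $q$ be the largest prime not exceeding $n$. Then
$n-q\le 6$ if $n\le 117$, and $n-q\le 18$ if $n\le 1107$.
\end{lem}

Let $W_p$ be the set of all sums $\sum_{3\le q\le p}(q^{k_q}-q)$ with integers
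$k_q\ge 1$.

\begin{lem}\label{powers}
Each even integer $e\ge 1102$ lies in some $W_p$.
\end{lem}

\begin{proof}
Let $p<p'<p''$ be consecutive primes. We show by induction on $p\ge 31$ that
\begin{equation}\label{interval}
W_p \text{ contains every even number in } [1102,\ 1102+p'(p'-1)).
\end{equation}

For $p=31$, list the first values of $q^k-q$ for $q=3,7,13,19$ and for
$q=5,11,17,23$, and define $A$ and $B$ by
\begin{align*}
6A&=\{0,6,24,78,240,726\}+\{0,42,336\}+\{0,156\}+\{0,342\},\\
B&=\{0,20,120,620\}+\{0,110\}+\{0,272\}+\{0,506\},
\end{align*}
where $6A=\{6a : a\in A\}$. Since $31^2-31=930$ and $29^2-29=812$, we have
$$6A+B+\{0,930\}+\{0,812\}\subseteq W_{31}.$$
The table in the Appendix exhibits every even number in $[1102,1912]$, apart
from $1214$, as an element of $6A+B+\{0,930\}$. Adding $0$ or $812$, we obtain
every even number in $[1102,2724]$, apart from
$$1214=20+110+272+812\quad\text{and}\quad 2026=24+620+110+342+930 .$$
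These two also lie in $W_{31}$. As $1102+37\cdot 36<2724$, this gives
\eqref{interval} for $p=31$.

Suppose that \eqref{interval} holds for $p$. Adding $0$ or $p'(p'-1)$ shows that
$W_{p'}$ contains every even number in $[1102,\ 1102+2p'(p'-1))$. By Lemma
\ref{nagura},
$$p''(p''-1)<(6p'/5)^2<2p'(p'-1),$$
so \eqref{interval} holds for $p'$.
\end{proof}

Note that \emph{for even $e$, all terms of an $s$-representation of $S_s+e$ are
odd}. Indeed, at most one term is even, and the number of even terms is even
because $S_s+e\equiv s\pmod 2$.

\begin{lem}\label{criterion}
Let $e\le\min\{1100,p_{s+2}\}$ be even. Then $S_s+e$ is $s$-representable if and
only if $e\in U+V_s$.
\end{lem}

\begin{proof}
By parity, $e<p_{s+2}$. In a representation of $S_s+e$, each term is at least
the sum of its distinct prime factors. Since $S_s+e<S_{s+1}$ and the terms are
odd, at most $s$ primes occur altogether. The terms are therefore powers
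$q_1^{k_1},\dots,q_s^{k_s}$ of distinct odd primes, and $e=u+v$ with
\begin{equation}\label{split}
u=\sum_{i=1}^s(q_i^{k_i}-q_i)\ge 0,\qquad v=\sum_{i=1}^s q_i-S_s\ge 0 .
\end{equation}
Thus $u,v\le 1100$. No prime $q_i\ge 37$ contributes to $u$, so $u\in U$.
Cancelling common primes shows that $v\in V_s$.

Conversely, let $e=u+v$ with $u\in U$ and $v\in V_s$. In the list
$p_2,\dots,p_{s+1}$, replace $p_{j_1},\dots,p_{j_l}$ by $p_{i_1},\dots,p_{i_l}$
as prescribed by $v$. If $p$ has exponent at least $2$ in $u$, then $u>p$, so
$$0\le v=e-u<p_{s+2}-p .$$
Hence $p$ was in the original list. It is still there, since replacing it would
have contributed at least $p_{s+2}-p$ to $v$. Raising each such $p$ to its
exponent in $u$ gives an $s$-representation of $S_s+e$.
\end{proof}

\section{Proof of Theorem \ref{bound}}

We argue by induction on $s$. For $s=2$ we have $S_2+e=2k$ with $k\ge 4$. Take
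$(k-1)+(k+1)$ if $k$ is even, and $(k-2)+(k+2)$ if $k$ is odd. Now let $s\ge 3$.

\medskip
\emph{Case 1: $e\ge 2S_s$.} Then $e\ge 30$, so Lemma \ref{nagura} gives a prime
$q$ with $5e/6<q\le e$. The number
$$N=S_s+e-q=S_{s-1}+(p_{s+1}+e-q)$$
is $(s-1)$-representable by induction, because the term in parentheses is even
and at least $p_{s+1}$. Since $N<e/2+e/6<q$, we may adjoin $q$ to any
representation of $N$.

\medskip
\emph{Case 2: $1102\le e<2S_s$.} Write $e=\sum_q(q^{k_q}-q)$ as in Lemma
\ref{powers}. Since
$$e<2S_s<2\bigl(1+2+\cdots+(p_{s+2}-1)\bigr)=p_{s+2}^2-p_{s+2},$$
no prime $q\ge p_{s+2}$ contributes. Hence
$S_s+e=\sum_{3\le q\le p_{s+1}}q^{k_q}$, where $k_q=1$ for unused primes.

\medskip
\emph{Case 3: $e<2S_s$ and $e\le 1100$.} The hypothesis now reads
$e+7\ge p_{s+2}$. So the largest prime $q\le e+7$ is not in the list
$p_2,\dots,p_{s+1}$. By Lemma \ref{gaps}, the odd number $e-q$ lies between $-7$
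and $11$. Write it as $w-p$, with $w\in\{0,\ 3^2-3,\ 5^2-5,\ 3^3-3\}$, as
follows.
$$
\setlength{\arraycolsep}{4pt}
\begin{array}{c|cccc|cccccc}
e-q&-7&-5&-3&-1&1&3&5&7&9&11\\ \hline
w&0&0&0&6&6&20&24&20&20&24\\
p&7&5&3&7&5&17&19&13&11&13\\ \hline
\text{power used}& & & &3^2&3^2&5^2&3^3&5^2&5^2&3^3
\end{array}
$$
In the list, replace $p$ by $q$, and replace $3$ or $5$ by the indicated power,
if there is one. In no column is this a power of $p$. The new terms are thus
pairwise coprime, and their sum is $S_s+q-p+w=S_s+e$.

It remains to see that the primes we replaced were in the list. For $s\ge 7$ the
list contains all odd primes up to $19$. For $3\le s\le 6$ we have $e<2S_6=112$,
so $e+7\le 117$, and Lemma \ref{gaps} gives $e-q\le -1$. Then only the first
four columns occur, and they involve only $3$, $5$ and $7$. \qed

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main}]
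Let $c$ be the maximum in the statement. It exists and is at least $-2$, since
$-2\notin U+V_s$. By Theorem \ref{bound} and Lemma \ref{criterion}, $c$ is the
largest even $e$ for which $S_s+e$ is not $s$-representable.

So we need only represent $S_s+e$ for odd $e\ge -1$. For $s=2$, take $2+(6+e)$.
For $s\ge 3$, write
$$S_s+e-2=S_{s-1}+(p_{s+1}+e-2).$$
The term in parentheses is even and at least $p_{s+1}-3$. By Theorem
\ref{bound}, $S_s+e-2$ has an $(s-1)$-representation. Its terms are odd, so we
may adjoin $2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $p_{s+2}-p_{s+1}>1100$, then $V_s=\{0\}$, and we must check that
$1100=6\cdot 183+2$ is not in $U$. The numbers $3^7-3$, $5^5-5$, $7^4-7$ and
$11^3-11$ exceed $1100$, so $U\subseteq 6A+B'$ with
$B'=B+\{0,812\}+\{0,930\}$. By the lists in the Appendix, the elements
$6t+2\le 1100$ of $B'$ are given by
$$t=3,\ 18,\ 38,\ 45,\ 65,\ 84,\ 103,\ 104,\ 135,\ 151,\ 155,\ 158,\ 173,$$
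and in no case is $183-t$ in $A$.

The density statement follows as in \cite{FC}. By Brun's sieve \cite{HR}, for
each fixed $k\ge 1$ there are only $O(x/\log^2x)=o(\pi(x))$ primes $p\le x$ with
$p+k$ prime. Apply this to each $k\le 1100$.
\end{proof}

\section{Final Remarks}

One finite verification remains, at the start of the induction in Lemma
\ref{powers}. That lemma cannot be bypassed, because Theorem \ref{main} implies
it. Given an even $e\ge 1102$, choose $s$ with $p_{s+2}-p_{s+1}>e$. By Theorem
\ref{main}, $S_s+e$ is $s$-representable. The decomposition \eqref{split} used
only $e<p_{s+2}$, and the gap forces $v=0$. Thus $e\in W_{p_{s+1}}$.

Since $c_s$ is even, Theorem \ref{bound} also gives $c_s\le p_{s+2}-9$ for all
$s\ge 2$. Equality holds for $s=2,3,4$, where $\mu_s=6,17,30$.

\newpage
\centerline{\bf Appendix}

\vskip 3mm

Carrying out the additions that define $A$ gives
\begin{align*}
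A=\{&0,1,4,7,8,11,13,20,26,27,30,33,34,37,39,40,46,47,56,57,58,60,61,64,65,\\
&66,68,69,70,73,77,82,83,84,86,87,90,91,94,95,96,97,103,104,113,114,117,\\
&121,122,123,126,128,130,139,140,143,147,152,153,154,177,178,179,185,\\
&203,204,211,234,260\}.
\end{align*}
The $32$ elements of $B$ are the numbers $6t+r$ with $r\in\{0,2,4\}$ and
$t\in B_r$, where
\begin{align*}
B_0&=\{0,20,67,106,133,148,167,168,206,233\},\\
B_2&=\{3,18,38,45,65,84,103,104,151,251\},\\
B_4&=\{21,48,63,83,87,102,121,122,129,148,149,187\}.
\end{align*}
Since $930=6\cdot 155$, the number $6m+r$ lies in $6A+B+\{0,930\}$ as soon as
$$m-t\in A\quad\text{for some } t\in B_r+\{0,155\}.$$
The table gives such a $t$ whenever $1102\le 6m+r\le 1912$, except for
$1214=6\cdot 202+2$, which is starred. An entry $b_t$ means that $t$ serves for
all $m$ after the preceding entry, up to and including $b$. For example,
$188_{148}$ in the first row records that $187-148=39$ and $188-148=40$ lie in
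$A$.

\medskip
\noindent $r=0$, \ $184\le m\le 318$:
$$\begin{array}{llllllllll}
184_{67}&185_{155}&186_{175}&188_{148}&191_{133}&193_{106}&195_{148}&197_{106}&199_{133}&203_{106}\\
206_{148}&208_{168}&210_{106}&213_{155}&215_{168}&218_{148}&221_{155}&223_{222}&226_{168}&230_{133}\\
233_{175}&235_{148}&238_{168}&241_{175}&245_{148}&247_{133}&249_{222}&252_{155}&253_{206}&256_{133}\\
259_{175}&260_{106}&262_{175}&265_{168}&267_{206}&269_{222}&272_{175}&273_{133}&276_{206}&278_{155}\\
280_{222}&282_{168}&285_{106}&288_{222}&291_{168}&293_{206}&295_{155}&298_{175}&299_{222}&303_{206}\\
306_{222}&309_{155}&312_{133}&313_{222}&315_{175}&318_{222}
\end{array}$$

\noindent $r=2$, \ $184\le m\le 318$:
$$\begin{array}{llllllllll}
185_{158}&188_{104}&190_{103}&192_{158}&194_{103}&197_{18}&201_{104}&202_{*}&203_{173}&205_{158}\\
207_{173}&209_{151}&210_{173}&212_{151}&213_{173}&216_{158}&218_{104}&221_{151}&224_{158}&227_{104}\\
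228_{158}&231_{173}&233_{193}&235_{151}&238_{84}&240_{193}&243_{173}&245_{158}&248_{151}&251_{193}\\
255_{158}&258_{200}&260_{173}&263_{193}&266_{200}&270_{173}&272_{158}&274_{151}&277_{193}&278_{220}\\
281_{158}&284_{200}&286_{220}&290_{193}&292_{258}&293_{220}&297_{200}&298_{258}&300_{239}&301_{173}\\
304_{220}&306_{259}&309_{239}&312_{158}&314_{200}&317_{220}&318_{258}
\end{array}$$

\noindent $r=4$, \ $183\le m\le 318$:
$$\begin{array}{llllllllll}
184_{87}&187_{129}&189_{102}&192_{122}&195_{129}&199_{102}&202_{48}&205_{121}&207_{149}&210_{87}\\
213_{129}&215_{149}&219_{122}&221_{187}&223_{176}&226_{129}&227_{187}&228_{102}&230_{203}&233_{149}\\
235_{148}&237_{176}&239_{148}&242_{176}&246_{149}&248_{187}&250_{203}&253_{187}&256_{102}&258_{218}\\
261_{203}&263_{176}&266_{87}&269_{203}&273_{176}&276_{218}&278_{187}&281_{102}&284_{187}&287_{203}\\
289_{149}&291_{187}&292_{149}&294_{203}&296_{238}&300_{203}&303_{149}&305_{218}&308_{238}&310_{187}\\
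311_{238}&315_{218}&317_{203}&318_{257}
\end{array}$$

\end{document}
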